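\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fie}{\varphi}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}

\title[Lax pairs for discrete constrained KP hierarchies]{Lax pairs for discrete constrained KP hierarchies of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the discrete symmetry constraint of Willox and Hattori gives, at every order $k\geq2$ and for any number of sources, a closed system on the square lattice with an explicit Lax pair. The lattice parameters are free and may be non-autonomous. The system encodes the whole vector $k$-constrained KP hierarchy, and for $k=3$ it is an integrable discretisation of the Melnikov system. For odd $k$ we also construct its self-adjoint reduction. This yields a rational discretisation of the Drinfeld-Sokolov-Wilson system, with a Lax pair of type $D_3^{(2)}$.
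\end{abstract}

\maketitle

\section{Introduction}

Many soliton equations in $1+1$ dimensions arise from the KP hierarchy when one of its flows is identified with a squared eigenfunction symmetry \cite{SS,KS,Cheng}. The first three flows lead in this way to the nonlinear Schr\"odinger (NLS) equation, the Yajima-Oikawa system and the Melnikov system \cite{Mel}. Since the KP hierarchy is encoded in the Hirota-Miwa (HM) equation \cite{Miwa}, one expects all these reductions to have lattice versions.

Willox and Hattori \cite{WH} found the appropriate discrete constraint: a shift $S$ of the tau function is identified with its binary Darboux transform. They constructed determinant solutions for any $S$, and Lax pairs at the first two orders. The first order gives the discrete NLS equation of \cite{DJM}. The second gives a discrete Yajima-Oikawa system whose two lattice parameters must be opposite. They left three problems open:
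\begin{itemize}
\item[(1)] to find two dimensional lattice systems with Lax pairs for the higher constraints, starting with the Melnikov system;
\item[(2)] to extend the construction to non-autonomous lattices;
\item[(3)] to carry out on the lattice the self-adjoint reduction of the third constraint, which in the continuum gives the Drinfeld-Sokolov-Wilson (DSW) system of type $D_3^{(2)}$ \cite{DS,Wilson}.
\end{itemize}

Several neighbouring results are known. Without sources, reductions of every order are described by the lattice Gel'fand-Dikii hierarchy \cite{NPCQ} and its extensions to general polynomial dispersion relations \cite{ZZN,FN}. The paper \cite{FN} also treats the discrete BKP and CKP equations, again without sources. With sources, there is a discrete KP equation \cite{HW}, which Doliwa and Lin \cite{DL} explained through vectorial binary Darboux transformations. That equation is three dimensional, and the constraint we use is the stationary case of their modified flow. Fully discrete systems of type $D_N^{(2)}$ appear in \cite{GHY,HK}, with the hyperbolic Toda field equations as continuum limits, and the Drinfeld-Sokolov hierarchies are semi-discretised in \cite{YF}. To our knowledge, no lattice Melnikov or DSW system with a Lax pair has been given.

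In this paper we solve the three problems. The main idea is to let the directions in $S$ determine only a polynomial $P$, so that the equation can live on any two directions of the lattice. The shape of our Lax matrix, with one row and one column of fields, is taken from \cite{NPCQ}. As in \cite{WH}, a lattice system is called \emph{integrable} if it is the compatibility condition of a linear system with a non-trivial spectral parameter. It is a \emph{discretisation} of a differential system if it reduces to that system, at lowest order, in a formal continuum limit that needs no relation between the lattice parameters.

Section \ref{prelim} contains background material and section \ref{main} the results. These are proved in sections \ref{lax} and \ref{hier}, except for two Taylor expansions which are given in the appendix.

\section{Preliminaries}\label{prelim}

We name each direction of $\Z^r$ after its lattice parameter $a,b,c,\ldots\in\C^\times$. Different directions have different parameters. Unless stated otherwise, each parameter may be an arbitrary function of its own coordinate \cite{WTS}. Subscripts denote shifts, as in $\tau_{ab}=T_aT_b\tau$, whereas superscripts $a,b$ are labels. The \emph{level} of a lattice point is the sum of its coordinates.

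A tau function is a nowhere vanishing solution of the HM equations
\begin{equation}\label{HM}
(a-b)\tau_c\tau_{ab}+(b-c)\tau_a\tau_{bc}+(c-a)\tau_b\tau_{ca}=0
\end{equation}
for all triples of directions. Put $\theta=\theta^{ab}=(a-b)\tau\tau_{ab}/(\tau_a\tau_b)$. Eigenfunctions $\phi$, adjoint eigenfunctions $\phi^*$ and their potential $\Omega$ are defined by the compatible equations
\begin{equation}\label{lin}
\theta\phi_{ab}=a\phi_b-b\phi_a,\qquad \theta\phi^*=a\phi^*_a-b\phi^*_b,\qquad a(\Omega_a-\Omega)=\phi_a\phi^*.
\end{equation}
We take $\phi$ to be a column and $\phi^*$ a row of $M$ functions, so $\Omega$ is an $M\times M$ matrix.

\begin{lemma}\label{pot}
Let $\omega^{ab}=-\omega^{ba}$ satisfy $\omega^{ab}+\omega^{bc}+\omega^{ca}=0$ and $\omega^{ab}_c+\omega^{bc}_a+\omega^{ca}_b=0$. Then $\omega^{ab}=x_b-x_a$ for a function $x$, unique up to a function of the level.
\end{lemma}
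\begin{proof}
Attach $\omega^{ab}(\ell)$ to the edge from $T_a\ell$ to $T_b\ell$. This defines a 1-form on each level set, which is a copy of $\Z^{r-1}$. By hypothesis the form is closed on triangles with vertices $(a,b,c)$ and $(bc,ca,ab)$. Every elementary parallelogram consists of one triangle of each kind, so the form is exact.
\end{proof}

By \eqref{HM}, the lemma applies to $\theta^{ab}-a+b$. We also need three identities for the binary Darboux transformation $\tau\mapsto\tau\det\Omega$ of \cite{Nimmo} (see also \cite{DL}).

\begin{lemma}\label{bdt}
Suppose that $d=\det\Omega$ never vanishes. Put $g=\Omega^{-1}\phi$ and $\hat\theta=\theta\, d\,d_{ab}/(d_ad_b)$. Then
\[
d/d_a=1-\phi^*g_a/a,\qquad \hat\theta g_{ab}=ag_b-bg_a,\qquad \hat\theta-\theta=(\phi^*g)_b-(\phi^*g)_a .
\]
\end{lemma}
\begin{proof}
The relation $\Omega=\Omega_a-\phi_a\phi^*/a$ gives the first identity, as well as $\Omega g_a=(d/d_a)\phi_a$. It follows that $\hat\theta\,\Omega_ag_{ab}$ and $\Omega_a(ag_b-bg_a)$ both equal $(d/d_b)(a\phi_b-b\phi_a)$, which is the second identity. Finally, $\theta d/d_b=\hat\theta d_a/d_{ab}$ reads $\theta-\theta\phi^*g_b/b=\hat\theta-\phi^*_a\hat\theta g_{ab}/b$. Substituting for $\theta\phi^*$ and $\hat\theta g_{ab}$ gives the third.
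\end{proof}

In the continuum the times are $t_1,t_2,\ldots$, with derivatives $\partial_j$, and a prime or $\partial$ stands for $\partial_1$. Shifts act through the Miwa transformation
\begin{equation}\label{miwa}
T_a=\exp\sum_{j\ge1}\frac{\partial_j}{j\,a^{j}}.
\end{equation}
The \emph{vector $k$-constrained KP hierarchy} is the KP hierarchy for $\cL=\partial+u'\partial^{-1}+\cdots$, together with $M$ eigenfunctions $\fie^{(i)}$ and adjoint eigenfunctions $\phi^{*(i)}$ such that $(\cL^k)_-=\sum_i\fie^{(i)}\partial^{-1}\phi^{*(i)}$.

\section{Main results}\label{main}

Fix $k\ge2$, $M\ge0$ and a polynomial $P(s)=s^k+\sum_{j<k}\pi_js^j$, and put $N=k+M$. The fields are scalars $x^{(i)},y^{(i)}$ $(0\le i\le k-2)$, with $x^{(0)}=y^{(0)}=u$, a column $\fie$ of size $M$ and a row $\phi^*$ of size $M$.

Number the coordinates of $\C^N$ from $0$. Let $\Lambda$ be the direct sum of the companion matrix of $P$ (with ones above the diagonal and last row $-\pi_0,\ldots,-\pi_{k-1}$) and the $M\times M$ zero matrix. Let $e$ be the unit column at position $k-1$ and $f$ the unit row at position $0$, so that $fe=0$. We collect the fields in the column $X=(x^{(0)},\ldots,x^{(k-2)},0,\fie)$ and in the row $Y$ which ends in $\phi^*$ and satisfies $Y\Lambda^ie=y^{(i)}$ for $i\le k-2$ and $Y\Lambda^{k-1}e=0$. Define
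\[
\Pi(s;Y,X)=\Big[P(s)\Big(1+\sum_i\frac{y^{(i)}}{s^{i+1}}\Big)\Big(1-\sum_i\frac{x^{(i)}}{s^{i+1}}\Big)\Big]_++\frac{\phi^*\fie}{s},
\]
where $[\,\cdot\,]_+$ is the polynomial part in $s$.

Our lattice system, in which $\theta=a-b+u_b-u_a$ and $0\le i\le k-3$, is
\begin{subequations}\label{sys}
\begin{gather}
\theta x^{(i)}_{ab}=ax^{(i)}_b-bx^{(i)}_a+x^{(i+1)}_a-x^{(i+1)}_b,\label{sx}\\
\theta y^{(i)}=ay^{(i)}_a-by^{(i)}_b+y^{(i+1)}_b-y^{(i+1)}_a,\label{sy}\\
\theta\fie_{ab}=a\fie_b-b\fie_a,\qquad\theta\phi^*=a\phi^*_a-b\phi^*_b,\label{ss}\\
\theta\,\big[\Pi(a;Y,X_{ab})-\Pi(b;Y,X_{ab})\big]=(a-b)\big[P(a)-P(b)\big].\label{sc}
\end{gather}
\end{subequations}
It has $2N-3$ equations for $2N-3$ fields. For $M=0$ it is a form of the lattice Gel'fand-Dikii system \cite{NPCQ,ZZN}. We always assume $\theta\neq0$.

\begin{theorem}\label{thmlax}
System \eqref{sys} is equivalent to the compatibility condition $L^a_bL^b=L^b_aL^a$ of the Lax pair $\Psi_a=L^a\Psi$, $\Psi_b=L^b\Psi$, where
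\begin{equation}\label{L}
L^a(z)=a-\Lambda+eY-X_af+(\rho^a-z)ef,\qquad\rho^a=P(a)-\Pi(a;Y,X_a).
\end{equation}
If $P(a)\ne P(b)$, the fields at the vertex $b$ of a square are rational functions of those at the vertices $0,a,ab$. If $P(a),P(b),P(c)$ are distinct, these maps are consistent on the cube: both ways of passing from generic data on the path $0,a,ab,abc$ to the path $0,c,bc,abc$ give the same result.
\end{theorem}

The parameter $z$ cannot be removed by a local gauge transformation. Indeed, on the zero solution the eigenvalues of $L^a$ include $a-\kappa$ for all roots of $P(\kappa)=z$, and their ratios depend on $z$.

The next theorem derives \eqref{sys} from the constraint. For $M=1$, equation \eqref{constr} is the constraint of \cite{WH}, and $\fie$ is the eigenfunction used there.

\begin{theorem}\label{thmcon}
Let $S$ be the product of the shifts in $k$ directions with constant parameters $\lambda_1,\ldots,\lambda_k$. The other directions may be non-autonomous. Put $P(s)=\prod_i(s-\lambda_i)$ and $\gamma=-P(0)$, and suppose that
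\begin{equation}\label{constr}
\gamma^M S\tau=\tau\det\Omega .
\end{equation}
Then there are fields $x^{(i)},y^{(i)}$ which, together with $\phi^*$ and $\fie=\gamma S^{-1}(\Omega^{-1}\phi)$, solve \eqref{sys} for every pair of directions, with $\theta=(a-b)\tau\tau_{ab}/(\tau_a\tau_b)$.
\end{theorem}

In particular, the Casorati determinants of \cite{WH} give solutions of \eqref{sys}. They persist on the non-autonomous lattice if their differences are taken in a direction of $S$, because each relation to be checked takes at most one step in each non-autonomous direction.

For $P(s)=s^2$ the system consists of \eqref{ss} and
\[
\theta\Big(a+b+u-u_{ab}-\frac{\phi^*\fie_{ab}}{ab}\Big)=a^2-b^2 .
\]
When $b=-a$ is constant, this becomes $u_{ab}-u=\phi^*\fie_{ab}/a^2$. Applying $T_a-T_b$ then gives the discrete Yajima-Oikawa system of \cite{WH} for the variable $\theta/2a$. The restriction on the parameters is therefore unnecessary. The case $k=3$ gives the Melnikov system.

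\begin{prop}\label{propmel}
For $P(s)=s^3$ and constant $a,b$, elimination of $x^{(1)}$ and $y^{(1)}$ makes \eqref{sys} equivalent to \eqref{ss} together with
\begin{multline}\label{dmel}
(T_a-T_b)\Big[\frac{a^3-b^3}{\theta}+\frac{\phi^*\fie_{ab}}{ab}\Big]\\
=(T_aT_b\theta)(2a+b+u_b-u_{aabb})-\theta\,(2a+b+u-u_{aab}).
\end{multline}
This is an integrable discretisation of the Melnikov system
\begin{equation}\label{mel}
\begin{gathered}
3u_{t_2t_2}+u''''+12u'u''=4(\phi^*\fie)',\\
\fie_{t_2}=\fie''+2u'\fie,\qquad-\phi^*_{t_2}=\phi^{*\prime\prime}+2u'\phi^* .
\end{gathered}
\end{equation}
\end{prop}

The two long-wave fields of \cite{WH} are $u'$ and $u_{t_2}$. With $x=x^{(1)}$ and $y=y^{(1)}$, the Lax matrix for $M=1$ is
\[
L^a=\begin{pmatrix}a-u_a&-1&0&0\\-x_a&a&-1&0\\ \rho^a-z&y&a+u&\phi^*\\-\fie_a&0&0&a\end{pmatrix},
\]
where $\rho^a=a^2(u_a-u)+a(x_a-y+uu_a)+ux_a+yu_a-\phi^*\fie_a/a$.

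For general $k$, the relation with the continuum holds to all orders.

\begin{theorem}\label{thmhier}
Let $P(s)=s^k$, and let the fields be formal power series in $t_1,t_2,\ldots$, with shifts given by \eqref{miwa}. If \eqref{sys} holds identically as a series in $a^{-1}$ and $b^{-1}$, then $u,\fie,\phi^*$ solve the vector $k$-constrained KP hierarchy. Every formal solution of that hierarchy arises in this way.
\end{theorem}

We turn to the self-adjoint reduction. Let $k\ge3$ be odd and $P(s)=s^k$. Equip $\C^N$ with the symmetric bilinear form
\[
\langle X,\tilde X\rangle=\sum_{i=0}^{k-1}(-1)^ix^{(i)}\tilde x^{(k-1-i)}+\fie^{T}\tilde\fie ,
\]
and write $\dagger$ for the adjoint. Then $e^\dagger=f$ and $\Lambda^\dagger=-\Lambda$.

Consider a field $Z:\Z^2\to\C^N/\C e$, with shifts denoted by $1,2$, and parameters $\alpha,\beta\ne0$ with $\alpha^2\neq\beta^2$. Assume that $p=f(Z_1-Z)$ and $q=f(Z_2-Z)$ never vanish. Then $Z_1-Z$ and $Z_2-Z$ have unique lifts $A,B\in\C^N$ with
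\begin{equation}\label{lift}
\langle A,A\rangle=2\alpha p,\qquad\langle B,B\rangle=2\beta q .
\end{equation}
The reduced system is
\begin{equation}\label{sa}
Z_{12}-Z\equiv\frac{q(p-h)A+p(q-h)B}{pq-h^2}\pmod e,\qquad h=\frac{\langle A,B\rangle}{\alpha+\beta}.
\end{equation}

\begin{theorem}\label{thmsa}
\emph{(i)} System \eqref{sa} is equivalent to $\cN^1_2\cN^2=\cN^2_1\cN^1$, where
\[
\cN^1=1-\frac{AA^\dagger}{p\,(z+\alpha)},\qquad\cN^2=1-\frac{BB^\dagger}{q\,(z+\beta)},
\]
and it is consistent around the cube for generic data.

\emph{(ii)} Take a solution of \eqref{sys} on $\Z^4$, with constant parameters $a,-a,b,-b$ and $a^{2k}\neq b^{2k}$. Suppose that it is self-adjoint, in the sense that
\[
Y(\ell)=X(\sigma\ell)^\dagger,\qquad\sigma(\ell_a,\ell_{-a},\ell_b,\ell_{-b})=(-\ell_{-a},-\ell_a,-\ell_{-b},-\ell_b).
\]
On the sublattice fixed by $\sigma$, which is generated by $T_1=T_aT_{-a}^{-1}$ and $T_2=T_bT_{-b}^{-1}$, the affine change of variables \eqref{aff} turns $X$ into a solution of \eqref{sa} with $\alpha=a^k$, $\beta=b^k$.
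\end{theorem}

By \eqref{lift}, these Lax matrices satisfy $\cN(-z)^\dagger\cN(z)=1$, the twisting condition of type $A^{(2)}_{N-1}$. The refactorisation behind part (i) is the symmetric case of the Yang-Baxter map of Goncharenko and Veselov \cite{GV,SV}. What is new here is its derivation from the constraint, and the continuum limit below.

For $k=3$ and $M=1$ the type is $A_3^{(2)}=D_3^{(2)}$. Write $Z=(U,V,F)$, so that $p=U_1-U$ and $q=U_2-U$. Computing the norm of $A/p-B/q$ gives
\begin{equation}\label{h4}
\frac{(\alpha+\beta)h}{pq}=\frac\alpha p+\frac\beta q+\frac12\Big(\frac{V_1-V}{p}-\frac{V_2-V}{q}\Big)^2-\frac12\Big(\frac{F_1-F}{p}-\frac{F_2-F}{q}\Big)^2 .
\end{equation}

\begin{prop}\label{propdsw}
On the lattice with coordinates $(n,m)$, put $\alpha=a^3$, $\beta=b^3$ and
\[
U=2an+2bm-u,\qquad V=\tfrac12(U^2+v),\qquad F=(-1)^{n+m}\fie,
\]
where $u,v,\fie$ are smooth functions of $t_1=2(n/a+m/b)$ and $t_3=\frac23(n/a^3+m/b^3)$. As $a,b\to\infty$, system \eqref{sa}, \eqref{h4} reduces to $v'=u''$ and the DSW system
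\begin{equation}\label{dsw}
u_{t_3}=\fie^2,\qquad\fie_{t_3}=\fie'''+3u'\fie'+\tfrac32u''\fie .
\end{equation}
\end{prop}

In terms of $u'$ and $\fie$, this is the system whose discretisation was asked for in \cite{WH}.

\section{Lax pairs and constraints}\label{lax}

For $s\ne0$, the matrix $s-\Lambda$ induces a triangular isomorphism $\ker f\to\C^N/\C e$. Hence there are a unique column $\xi(s;X)$ and a unique row $\eta(s;Y)$ such that
\[
f\xi=\eta e=1,\qquad(s-\Lambda)\xi\equiv X\!\!\pmod e,\qquad\eta(s-\Lambda)\equiv-Y\!\!\pmod f .
\]

\begin{lemma}\label{det}
Let $K=s-\Lambda+eY-Xf$ and $\Pi=\Pi(s;Y,X)$. Then $\det(K-c\,ef)=s^M(\Pi-c)$ for any scalar $c$. Moreover, $K\xi=\Pi e$ and $\eta K=\Pi f$.
\end{lemma}
\begin{proof}
Put $R=(s-\Lambda)^{-1}$, so that $fRe=1/P(s)$. As $K$ is a rank two perturbation of $s-\Lambda$,
\[
s^{-M}\det K=P(s)(1+YRe)(1-fRX)+YRX .
\]
The sources contribute only the term $\phi^*\fie/s$. The rest is a $k\times k$ determinant, hence a polynomial in $s$, and expansion at $s=\infty$ identifies the total with $\Pi$. Replacing $Y$ by $Y-cf$ lowers the right hand side by $c$. Finally, by construction $K\xi=ce$ and $\eta K=cf$ with $c=\eta K\xi$. Then $K-c\,ef$ is singular, so $c=\Pi$.
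\end{proof}

Writing $\xi^a=\xi(a;X_a)$ and $\eta^a=\eta(a;Y)$, we obtain
\begin{equation}\label{ker}
\det L^a=a^M(P(a)-z),\quad L^a\xi^a=(P(a)-z)e,\quad\eta^aL^a=(P(a)-z)f .
\end{equation}
Apply the lemma also to $(Y,X_{ab})$, at $s=a$ and at $s=b$. This gives
\[
(a-b)\,\eta^a\xi^b_a=\Pi(a;Y,X_{ab})-\Pi(b;Y,X_{ab}),
\]
so \eqref{sc} is equivalent to
\begin{equation}\label{sc2}
\theta\,\eta^a\xi^b_a=P(a)-P(b).
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thmlax}}]
Put $D=L^a_bL^b-L^b_aL^a$. Absorb the corner terms in the vectors
\[
X^1=X_a-\rho^ae,\quad X^2=X_b-\rho^be,\quad Y^1=Y_a+\rho^b_af,\quad Y^2=Y_b+\rho^a_bf .
\]
Multiplying out, and using $fX=Ye=u$, we find that $z$ cancels and that
\[
D=\mathcal Ef+e\,\mathcal E^*-(Y^2X^2-Y^1X^1)\,ef,
\]
where
\begin{align*}
\mathcal E&=\theta X_{ab}-(a-\Lambda)X^2+(b-\Lambda)X^1,\\
\mathcal E^*&=\theta Y-Y^1(a-\Lambda)+Y^2(b-\Lambda).
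\end{align*}
Equations \eqref{sx}--\eqref{ss} say precisely that $\mathcal E$ lies in the span of $e,\Lambda e$ and that $\mathcal E^*$ lies in the span of $f,f\Lambda$. They are thus necessary for $D=0$. Assuming them, we have
\[
D=c_1\Lambda ef+e\,(c_2f\Lambda+c_3f)
\]
for some scalars $c_j$. It remains to show that $D=0$ is then equivalent to \eqref{sc2}.

Consider the vector $\delta=\theta\xi^b_a-L^a(P(b))\xi^b$. Since $f\Lambda\xi^b=b-u_b$ and $fL^a=(a-u_a)f-f\Lambda$, we have $f\delta=0$. By \eqref{ker},
\[
L^b_a(P(b))\,\delta=D\xi^b\equiv c_1\Lambda e\pmod e .
\]
On $\ker f$, the matrix $L^b_a$ acts modulo $e$ as the isomorphism $b-\Lambda$. Therefore $\delta=-c_1e$. Multiplying by $\eta^a$ gives
\[
\theta\,\eta^a\xi^b_a-P(a)+P(b)=-c_1 .
\]
Thus \eqref{sc2} is equivalent to $c_1=0$, and it follows from $D=0$.

Conversely, suppose $c_1=0$. Then $\delta=0$, that is,
\begin{equation}\label{transp}
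L^a(P(b))\,\xi^b=\theta^{ab}\xi^b_a,
\end{equation}
and so $D\xi^b=0$. Exchanging $a$ and $b$ gives $D\xi^a=0$. Hence $c_2(b-u_b)+c_3=c_2(a-u_a)+c_3=0$. As $\theta\ne0$, we conclude that $D=0$. The argument involves a single square, so it applies to non-autonomous parameters.

Now let $P(a)\ne P(b)$, and prescribe the fields at $0,a,ab$. Equation \eqref{sc} gives $\theta$, and hence $u_b$. Equations \eqref{sx}--\eqref{ss} then give the other fields at $b$ one after another.

For consistency we use uniqueness of factorisation, as in \cite{SV}. Both routes lead to a factorisation $L^a_{bc}L^b_cL^c$ of the same matrix, with the same fields at $0$ and at $abc$. The kernel of this matrix at $z=P(c)$ is spanned by $\xi^c$, which fixes $X_c$ and hence $L^c$. Its left kernel at $z=P(a)$ fixes $Y_{bc}$ and hence $L^a_{bc}$. The middle factor is then known, and it fixes $Y_c$ and $X_{bc}$.
\end{proof}

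\begin{proof}[{\bf Proof of Theorem \ref{thmcon}}]
We use the notation of Lemma \ref{bdt}. As $S$ leaves all lattice parameters unchanged, \eqref{constr} gives $S\theta=\hat\theta$. Hence $\fie=\gamma S^{-1}g$ is an eigenfunction for $\tau$.

By Lemma \ref{pot}, $\theta=a-b+u_b-u_a$ for some $u$. By Lemma \ref{bdt}, $Su-u-\phi^*g$ depends only on the level. Since $S$ raises the level by $k$, we can use the freedom in $u$ to arrange that
\begin{equation}\label{Su}
Su=u+\phi^*g .
\end{equation}

Consider the linear system
\begin{equation}\label{psichi}
\psi_a-\psi_b=\theta\psi,\qquad\chi_a=a\chi-\fie_a\psi .
\end{equation}
Up to rescaling, $\psi$ is an adjoint eigenfunction and $\chi$ is the potential of $\fie$ and $\psi$, so the system is compatible. On any forward orthant it has a unique solution with $\psi$ prescribed along one coordinate ray and $\chi$ prescribed at the corner. The identities in steps 1--3 hold for all such solutions.

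\emph{Step 1: the fields $x^{(i)}$.} Put $\nabla^a=T_a-a$; these operators commute. Starting from $\psi^{(0)}=\psi$ and $x^{(0)}=u$, we construct $x^{(i)}$ and $\psi^{(i+1)}$ for $i\le k-1$ so that
\begin{equation}\label{chain}
\nabla^a\psi^{(i)}=-\psi^{(i+1)}-x^{(i)}_a\psi\qquad\text{for every direction }a .
\end{equation}
For $i=0$, \eqref{psichi} shows that the resulting $\psi^{(1)}$ is independent of $a$. Suppose that \eqref{chain} holds for $i-1$. Apply $\nabla^b$ to it and antisymmetrise:
\[
(\nabla^a-\nabla^b)\psi^{(i)}=\omega^{ab}\psi,\qquad\omega^{ab}=ax^{(i-1)}_b-bx^{(i-1)}_a-\theta x^{(i-1)}_{ab}.
\]
The cyclic sum of $\omega^{ab}$ vanishes, and so does that of $\nabla^c(\omega^{ab}\psi)$. The coefficient of $\psi^{(1)}$ in the latter is minus the cyclic sum of $\omega^{ab}_c$. Lemma \ref{pot} therefore gives $\omega^{ab}=x^{(i)}_b-x^{(i)}_a$, and \eqref{chain} defines $\psi^{(i+1)}$ independently of $a$.

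Note that $\psi^{(i)}$ is $(-T_a)^i\psi$ plus lower shifts in the direction $a$. The values of $\psi^{(0)},\ldots,\psi^{(k)},\chi$ at one point are thus arbitrary.

\emph{Step 2: the spectral operator.} Define
\[
\zeta=(-1)^k\big(S\psi-\gamma^{-1}\phi^*S\chi\big).
\]
From \eqref{lin}, \eqref{psichi} and Lemma \ref{bdt},
\[
\zeta_a-\zeta_b-\theta\zeta=(-1)^k\big[\hat\theta-\theta+(\phi^*g)_a-(\phi^*g)_b\big]S\psi=0 .
\]
Iterating \eqref{chain} and \eqref{psichi} we find, modulo $\psi^{(0)},\ldots,\psi^{(k-2)}$,
\[
(-1)^kS\psi\equiv\psi^{(k)}+(\pi_{k-1}+Su)\psi^{(k-1)},\qquad(-1)^kS\chi\equiv-\gamma\chi+\gamma g\,\psi^{(k-1)}.
\]
Let $\Psi$ be the column $(\psi^{(0)},\ldots,\psi^{(k-1)},\chi)$. In view of \eqref{Su},
\[
\zeta=\psi^{(k)}+\sum_{j<k}\pi_j\psi^{(j)}+\bar Y\Psi
\]
for a row $\bar Y$ which ends in $\phi^*$ and has $\bar Ye=u$. With $\bar X=(x^{(0)},\ldots,x^{(k-1)},\fie)$, it follows that
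\begin{equation}\label{K}
\Psi_a=K^a\Psi-e\zeta,\qquad K^a=a-\Lambda+e\bar Y-\bar X_af .
\end{equation}

\emph{Step 3: compatibility.} Computing $\Psi_{ab}$ in two ways gives
\[
(K^a_bK^b-K^b_aK^a)\Psi=(K^a_b-K^b_a)e\,\zeta-e(\zeta_a-\zeta_b).
\]
The right hand side vanishes because $(K^a_b-K^b_a)e=\theta e$. Hence $K^a_bK^b=K^b_aK^a$.

\emph{Step 4: the corner entry.} Let $X\equiv\bar X\pmod e$ and $Y\equiv\bar Y\pmod f$ be normalised as in section \ref{main}. Then $K^a=L^a(z^a)$ for some function $z^a$, which we show to be zero.

At a given point, take the solution with $\psi=1$ and $\chi=\fie_a/a$, and with $\psi=0$ further along the ray in the direction $a$. Then $\psi_a$ and $\chi_a$ vanish on the whole orthant, so $\Psi_a=0$. We claim that $\zeta=P(a)\psi$. If $a$ is a direction of $S$, both sides vanish. Otherwise, \eqref{psichi} reads
\[
\psi_b=(b-a)\frac{(\tau_a/\tau)_b}{\tau_a/\tau}\,\psi,\qquad\chi=\frac{\fie_a\psi}{a}.
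\]
Using \eqref{constr}, we get $S\psi=(-1)^kP(a)(d_a/d)\psi$ and $S\chi=\gamma g_aS\psi/a$. The first identity of Lemma \ref{bdt} now proves the claim.

Equation \eqref{K} becomes $L^a(z^a+P(a))\Psi=0$ with $\Psi\ne0$, so $z^a=0$ by \eqref{ker}. Thus $D$ vanishes at $z=0$. As $D$ does not depend on $z$, Theorem \ref{thmlax} yields \eqref{sys}.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{propmel}}]
With $x=x^{(1)}$ and $y=y^{(1)}$, equations \eqref{sx}, \eqref{sy} and \eqref{sc} are
\begin{gather*}
x_a-x_b=\theta u_{ab}-au_b+bu_a,\qquad y_b-y_a=\theta u-au_a+bu_b,\\
\frac{a^3-b^3}{\theta}+\frac{\phi^*\fie_{ab}}{ab}=a^2+ab+b^2+(a+b)(u-u_{ab})-uu_{ab}+y-x_{ab}.
\end{gather*}
Apply $T_a-T_b$ to the third equation and substitute the first two. This gives \eqref{dmel}. Conversely, given a solution of \eqref{dmel}, solve the first equation for $x$ along each level and define $y$ by the third. The second then follows. The continuum limit is computed in the appendix.
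\end{proof}

\section{Hierarchies and self-adjoint reductions}\label{hier}

For the standard facts on KP wave functions used in the next proof, see \cite{Dickey} and \cite[section 2]{WH}. We write $E=\exp\sum_jt_j\kappa^j$.

\begin{proof}[{\bf Proof of Theorem \ref{thmhier}}]
The proof of Theorem \ref{thmlax} is algebraic, so it applies to formal parameters $a,b,\kappa$. Applying $L^a_bL^b=L^b_aL^a$ to $\xi^\kappa$ at $z=\kappa^k$, and using \eqref{transp}, we obtain $\theta^{a\kappa}_b\theta^{b\kappa}=\theta^{b\kappa}_a\theta^{a\kappa}$. The operators $(b-\kappa)(\theta^{b\kappa})^{-1}T_b$ therefore commute for different $b$.

The ratio $\theta^{b\kappa}/(b-\kappa)$ is a power series of the form $1+O(b^{-1}\kappa^{-1})$. The logarithms of these operators are thus $\sum_j(\partial_j-h_j)/(jb^j)$, with functions $h_j=O(\kappa^{-1})$, and the form $\sum h_jdt_j$ is closed. Integrating it gives a series $y(\kappa)=1+O(\kappa^{-1})$ with $y_b/y=\theta^{b\kappa}/(b-\kappa)$. Put $\psi=y(\kappa)E^{-1}$ and $\Psi=\psi\,\xi^\kappa$. By \eqref{transp},
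\begin{equation}\label{formal}
b(T_b-1)\Psi=\big(L^b(\kappa^k)-b\big)\Psi .
\end{equation}
The left hand side contains no positive powers of $b$, so neither does $\rho^b$.

Write $\Psi=(\psi,\psi^{(1)},\ldots,\psi^{(k-1)},\chi)$. At order $b^0$, \eqref{formal} gives $\psi^{(i+1)}=-\partial\psi^{(i)}-x^{(i)}\psi$ and $\partial\chi=-\fie\psi$, and its row $k-1$ becomes
\begin{equation}\label{spec}
\kappa^k\psi=(Q-\phi^*\partial^{-1}\fie)\psi
\end{equation}
for a differential operator $Q$. The first row of \eqref{formal} is
\begin{equation}\label{gen}
b(T_b-1)\psi=(\partial+u-u_b)\psi .
\end{equation}
Recursively, this expresses each $\partial_j\psi$ as a differential operator in $t_1$ applied to $\psi$. Hence $\psi$ is the adjoint wave function of a solution $\cL$ of the KP hierarchy. The coefficient of $\kappa^{-1}$ in $y$ is $u$ up to a constant, so $\cL=\partial+u'\partial^{-1}+\cdots$. The formal adjoint of \eqref{spec} is the constraint on $\cL^k$.

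At order $a^0$, equations \eqref{ss} say that $\phi^*$ satisfies \eqref{gen} and that
\[
b(1-T_b^{-1})\fie=(\partial+u-T_b^{-1}u)\fie .
\]
These are the generating forms of the adjoint and direct KP linear systems. This proves the first statement.

Conversely, take a solution of the constrained hierarchy with tau function $\tau$. Put $u=(\log\tau)'$, and define $x^{(i)},y^{(i)}$ by
\[
x(\kappa)=\frac{T_\kappa^{-1}\tau}{\tau}=1-\sum_i\frac{x^{(i)}}{\kappa^{i+1}},\qquad y(\kappa)=\frac{T_\kappa\tau}{\tau}=1+\sum_i\frac{y^{(i)}}{\kappa^{i+1}}.
\]
By the differential Fay identity, $\theta=(a-b)\tau\tau_{ab}/(\tau_a\tau_b)$. Continuous eigenfunctions and adjoint eigenfunctions satisfy \eqref{lin}. Applied to the wave functions $xE$, $yE^{-1}$ and to $\fie,\phi^*$, this gives \eqref{sx}--\eqref{ss}.

The constrained hierarchy obeys the bilinear identity \cite{CZ}
\[
\operatorname{Res}_\kappa\,\kappa^k\,(xE)(t)\,(yE^{-1})(\tilde t\,)=\phi^*(\tilde t\,)\fie(t).
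\]
Take $t$ to be $\tilde t$ shifted by $T_aT_b$, and put $J(\kappa)=\kappa^ky(\kappa)x_{ab}(\kappa)$. By partial fractions, the part $J_-=J-[J]_+$ satisfies
\[
J_-(a)-J_-(b)=(a^{-1}-b^{-1})\,\phi^*\fie_{ab}.
\]
Since $J(a)=a^k(a-b)/\theta$ and $J(b)=b^k(a-b)/\theta$, this is \eqref{sc}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmsa}}]
(i) Put $\mathbf a=A/\sqrt p$, $\mathbf b=B/\sqrt q$ and $\omega=h/(\sqrt p\sqrt q)$. Then
\[
\langle\mathbf a,\mathbf a\rangle=2\alpha,\qquad\langle\mathbf b,\mathbf b\rangle=2\beta,\qquad\langle\mathbf a,\mathbf b\rangle=(\alpha+\beta)\omega .
\]
Suppose that the Lax equation holds. At $z=\alpha$ the kernel of $\cN^1$ is spanned by $\mathbf a$. So the kernel of $\cN^1_2$ is spanned by the non-zero vector $\cN^2(\alpha)\mathbf a=\mathbf a-\omega\mathbf b$, whose norm is $2\alpha(1-\omega^2)$. Hence $\omega^2\ne1$ and, up to signs,
\begin{equation}\label{yb}
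\mathbf a_2=\frac{\mathbf a-\omega\mathbf b}{\sqrt{1-\omega^2}},\qquad\mathbf b_1=\frac{\mathbf b-\omega\mathbf a}{\sqrt{1-\omega^2}} .
\end{equation}
Since $A_2=\mathbf a_2\,(f\mathbf a_2)$ and $B_1=\mathbf b_1\,(f\mathbf b_1)$, this says that
\begin{equation}\label{AB}
A_2=\frac{(p-h)(qA-hB)}{pq-h^2},\qquad B_1=\frac{(q-h)(pB-hA)}{pq-h^2},
\end{equation}
which implies \eqref{sa}.

Conversely, \eqref{sa} gives \eqref{AB} modulo $e$. The right hand sides of \eqref{AB} satisfy the conditions \eqref{lift} on their edges, so \eqref{AB} and \eqref{yb} hold exactly. Both sides of the Lax equation then have residue $-\mathbf a_2\mathbf a^\dagger/\sqrt{1-\omega^2}$ at $z=-\alpha$, and by symmetry their residues at $z=-\beta$ agree too. Both tend to $1$ at infinity, so they are equal.

Now add a third direction, with parameter $\alpha'$ and edge vector $C$. The two faces through the edge from $12$ to $123$ give for $C_{12}$ the lines spanned by $\cN^2_1\cN^1C$ and by $\cN^1_2\cN^2C$, evaluated at $z=\alpha'$. These lines coincide, and the analogue of \eqref{lift} fixes the scale. The two faces thus give the same $Z_{123}$, and by symmetry so does the third.

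(ii) Let $H^s$ be the inverse of the isomorphism $s-\Lambda:\ker f\to\C^N/\C e$, regarded as a constant matrix with $H^se=0$. From \eqref{ker} and the definition of $\xi$,
\[
(L^s)^{-1}=H^s+\frac{\xi^s\eta^s}{P(s)-z},\qquad\xi(s;X)=\xi(s;0)+H^sX .
\]
The matrix that transports $\Psi$ along $T_1$ is $\mathcal T=L^a(L^{-a})^{-1}$, where both factors are based at the vertex $T_{-a}^{-1}$. Their difference is $2a-(X_1-X)f$, up to a multiple of $ef$. Therefore
\[
\mathcal T=g^a-\frac{w\,\eta^{-a}}{z+a^k},\qquad g^a=1+2aH^{-a},
\]
where $w\equiv2a\,\xi(-a;0)+g^aX-X_1\pmod e$. Note that $fw$ is a shift of $\theta^{a,-a}$, so it is non-zero.

Since $k$ is odd, \eqref{L} and \eqref{ker} give
\[
L^a(-z;Y,X_a)^\dagger=-L^{-a}(z;X_a^\dagger,Y^\dagger).
\]
For a self-adjoint solution, $\mathcal T(-z)^\dagger$ is therefore the transport back from $T_1$ by way of the vertex $T_a$. By Theorem \ref{thmlax}, $\mathcal T(-z)^\dagger\mathcal T(z)=1$. In particular $g^a$ is orthogonal. It fixes $e$ and $f$. It also commutes with $g^b$, since on the zero solution all the Lax matrices commute.

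Gauge by $G=(g^a)^n(g^b)^m$. Then $G_1^{-1}\mathcal TG=1-R/(z+a^k)$, with $R$ of rank one. The twisting condition at order $z^{-1}$ gives $R^\dagger=R$, and \eqref{ker} gives $\operatorname{tr}R=2a^k$. Hence $R=AA^\dagger/p$, where $A=Re=G_1^{-1}w$ satisfies \eqref{lift} with $p=fA\neq0$. The same holds in the second direction.

On the zero solution, the Lax equation at order $z^{-1}$ shows that $2aG_1^{-1}\xi(-a;0)$ and $2bG_2^{-1}\xi(-b;0)$ are the two differences of a function $Z^0$. Put
\begin{equation}\label{aff}
Z=Z^0-G^{-1}X\pmod e .
\end{equation}
Then $A\equiv Z_1-Z$ and $B\equiv Z_2-Z$. The gauged matrices are $\cN^1$ and $\cN^2$, and part (i) applies.
\end{proof}

\section{Prospects}

Some questions remain. Theorem \ref{thmcon} treats products of forward shifts, which is what the $k$-constraints require. Shifts with negative factors should correspond to a rational function in place of $P$. We have also not proved that every solution of \eqref{sys} on $\Z^2$ extends to a constrained tau function. The continuum limit of \eqref{sa} has been computed only for $k=3$, $M=1$. Since that system depends on $k$ and $M$ only through $N$, its limits for different splittings $N=k+M$ deserve to be compared. Finally, the non-autonomous systems provide a starting point for the reductions to discrete Painlev\'e equations suggested in \cite{WH}.

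\appendix
\section{Two continuum limits}

Put $\mu=1/a$ and $\nu=1/b$, and let both tend to zero with a fixed generic ratio. We write $O(j)$ for terms of total order at least $j$ in $\mu,\nu$.

\subsection*{The Melnikov system}
Let $\sA=\log T_a$ and $\sB=\log T_b$, and expand \eqref{dmel} about the vertex $ab$. Put $\mathsf c(s)=2\cosh s-2$. In the difference of the two sides, multiplied by $\mu\nu$, the part linear in $u$ is given by the operator
\[
-\frac{\mu^2+\mu\nu+\nu^2}{\mu-\nu}\,\mathsf c(\sA-\sB)+(2\mu+\nu)\,\mathsf c(\sA)-(\mu+2\nu)\,\mathsf c(\sB)-(\mu-\nu)\,\mathsf c(\sA+\sB).
\]
Its terms of degree two in $\sA,\sB$ add up to
\[
-\frac{3(\nu\sA-\mu\sB)^2}{\mu-\nu}=-\tfrac34\mu^2\nu^2(\mu-\nu)\,\partial_2^2+O(6),
\]
and those of degree four to $-\frac14\mu^2\nu^2(\mu-\nu)\partial^4+O(6)$.

Up to $O(4)$, the terms of \eqref{dmel} that are nonlinear in $u$ are
\[
2(\mu-\nu)(\mu^2+\mu\nu+\nu^2)u'u''\qquad\text{and}\qquad(\mu-\nu)(2\mu^2+5\mu\nu+2\nu^2)u'u''
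\]
on the left and on the right respectively. The source term is $\mu\nu(\mu-\nu)(\phi^*\fie)'$. Hence \eqref{dmel} reads
\[
\mu\nu(\mu-\nu)\big[3u_{t_2t_2}+u''''+12u'u''-4(\phi^*\fie)'\big]=O(4).
\]
At first order, \eqref{ss} gives the other two equations in \eqref{mel}. This completes the proof of Proposition \ref{propmel}.

\subsection*{The Drinfeld-Sokolov-Wilson system}
Write $\hat p=p_2$ and $\hat q=q_1$, so that $\hat p-p=\hat q-q$. Put $\varrho=-(p-h)(q-h)/(pq-h^2)$. From \eqref{AB},
\begin{equation}\label{three}
\varrho^2=\frac{\hat p\hat q}{pq},\qquad h\,(p+\hat q)=pq\,(1+\varrho),\qquad A_2\wedge B_1=-\varrho\,A\wedge B .
\end{equation}
Under the ansatz, $p\sim2a$, $q\sim2b$ and $h\sim4ab/(a+b)$, so $\varrho\to1$. Conversely, the first two relations determine $U_{12}$, and the third determines $V_{12}$ and $F_{12}$. We may therefore expand \eqref{three} in place of \eqref{sa}.

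Define
\begin{align*}
\cM&=\frac{v_1-v}{p}-\frac{v_2-v}{q},&\hat\cM&=\frac{v_2-v_{12}}{\hat p}-\frac{v_1-v_{12}}{\hat q},\\
\cF&=\frac{\fie+\fie_1}{p}-\frac{\fie+\fie_2}{q},&\hat\cF&=\frac{\fie_{12}+\fie_2}{\hat p}-\frac{\fie_{12}+\fie_1}{\hat q}.
\end{align*}
The $(U,V)$ and $(U,F)$ components of the last relation in \eqref{three} are
\begin{equation}\label{two}
\Theta:=\sqrt{pq}\,(p-q+\cM)=\sqrt{\hat p\hat q}\,(p-q+\hat\cM),\qquad\sqrt{pq}\,\cF=\sqrt{\hat p\hat q}\,\hat\cF .
\end{equation}
We expand about the centre of the square, with $\sA=\mu\partial+\mu^3\partial_3/3$ and $\sB=\nu\partial+\nu^3\partial_3/3$. Then
\[
p,\hat p=2a\big(1-\mu\,e^{\mp\sB}\sinh\sA\;u\big),\qquad q,\hat q=2b\big(1-\nu\,e^{\mp\sA}\sinh\sB\;u\big),
\]
and
\begin{gather*}
\cM,\hat\cM=\pm(\mu^2-\nu^2)v'-\mu\nu(\mu-\nu)v''+O(4),\\
\varrho=1-\mu\nu(\mu+\nu)u''+O(4).
\end{gather*}
The first equation in \eqref{two} thus gives $(\mu^2-\nu^2)(v'-u'')=O(3)$.

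Next, write $\sqrt{q/p}=\sqrt{b/a}\,\exp\phi_0$, so that
\[
\phi_0=\tfrac12(\mu^2-\nu^2)u'-\tfrac12\mu\nu(\mu-\nu)u''+O(4).
\]
The second equation in \eqref{two} says that the part of
\[
\big[\mu\,e^{\phi_0}e^{-\sB}\cosh\sA-\nu\,e^{-\phi_0}e^{-\sA}\cosh\sB\big]\fie
\]
that is even in $(\mu,\nu)$ vanishes. This part equals
\[
\tfrac13\mu\nu(\mu^2-\nu^2)\big[\fie_{t_3}-\fie'''-3u'\fie'-\tfrac32u''\fie\big]+O(6).
\]

It remains to treat the middle relation in \eqref{three}. Insert \eqref{h4}, and put $\bar p=(p+\hat p)/2$ and $\bar q=(q+\hat q)/2$. Adding $\frac12(a^3+b^3)(\hat p-p)$ to both sides of the resulting equation for $(a^3+b^3)h$ gives
\[
(a^3+b^3)\frac{\big(\sqrt{pq}+\sqrt{\hat p\hat q}\big)^2}{2(\bar p+\bar q)}=a^3\bar q+b^3\bar p+\tfrac18\Theta^2-\tfrac12pq\,\cF^2 .
\]
Here $\sqrt{pq}+\sqrt{\hat p\hat q}=2\sqrt{\bar p\bar q}\,(1+O(6))$ and $\cF=(\mu-\nu)\fie+O(2)$. Averaging the two expressions in \eqref{two}, we also have
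\[
\Theta=\sqrt{\bar p\bar q}\,\big[\bar p-\bar q-\mu\nu(\mu-\nu)v''+O(4)\big].
\]
After division by $\bar p\bar q$, the relation becomes
\[
\frac{\bar p-\bar q}{\bar p+\bar q}\Big[\Big(\frac{a^3}{\bar p}-\frac{\bar p^2}{8}\Big)-\Big(\frac{b^3}{\bar q}-\frac{\bar q^2}{8}\Big)\Big]=\tfrac12(\mu-\nu)^2(v''-\fie^2)+O(3).
\]
Now
\[
\frac{a^3}{\bar p}-\frac{\bar p^2}{8}=\tfrac32u'+\tfrac14\mu^2(2u_{t_3}+u''')+\tfrac34\nu^2u'''+O(4),
\]
and similarly for $\bar q$. The left hand side is therefore $-\frac12(\mu-\nu)^2(u_{t_3}-u''')+O(3)$. We obtain $u_{t_3}=\fie^2+u'''-v''$, which is $u_{t_3}=\fie^2$ because $v'=u''$. This proves Proposition \ref{propdsw}.

\end{document}
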